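\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Conj}{Conjecture MMP}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\def\S{\Sigma}

\begin{document}
\title{Signatures of Lefschetz Fibrations with Fixed Contact Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Stein filling of a closed contact $3$-manifold, so that $W$ is a Lefschetz fibration over $D^2$. Put $c_1^2=3\sigma+2e$ and $\chi=\frac14(\sigma+e)$. We construct a single contact $3$-manifold with simply connected Stein fillings $W_n$ satisfying
$$e(W_n)=11n+O(1),\qquad \sigma(W_n)=-7n+O(1).$$
One can take the circle bundle of Euler number $-1$ over any surface of large genus. The ratio $c_1^2/\chi$ tends to $1$ for these fillings, whereas the known constructions stop at the Noether slope $2$. Every number between $1$ and $2$ also occurs as a limit. Assuming the conjecture of Mari\~no, Moore and Peradze, we show that no contact $3$-manifold has a limit smaller than $1$.
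\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Ozbagci \cite{oz} gave an algorithm for the signature of a Lefschetz fibration over $D^2$ or $S^2$, with the aim of finding the linear inequalities that relate the signature $\sigma$ to the Euler characteristic $e$. Over $D^2$ this is a question about Stein surfaces, by \cite{lp} and \cite{ao}. Its natural form is to fix a contact $3$-manifold and ask for the pairs $(e,\sigma)$ of its Stein fillings.

Stipsicz \cite{st} proved that $3\sigma+2e$ is bounded below on the Stein fillings of any given contact $3$-manifold. It was conjectured that only finitely many pairs $(e,\sigma)$ occur (\cite{st}, \cite{os}). Baykur and Van Horn-Morris \cite{bv1} disproved this, and further unbounded families appear in \cite{bv2}, \cite{dkp} and \cite{bmv}. So the set of pairs can have asymptotic directions, and one would like to know which.

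For a compact oriented $4$-manifold we write $c_1^2$ for the number $3\sigma+2e$, and $\chi$ for $\frac14(\sigma+e)$. A sequence of $4$-manifolds has \emph{limit slope} $s$ if $\chi\to\infty$ and $c_1^2/\chi\to s$. Stipsicz's theorem gives $s\ge0$ for Stein fillings of a fixed contact manifold. All the earlier families that we know of have $s\geq 2$, that is, $\sigma/e\ge-3/5$ in the limit. The same threshold appears over $S^2$. There \c{C}engel and Korkmaz \cite{ck} constructed fibrations whose slopes decrease to $2$, and $2$ has been proposed as the lower bound (see \cite{ac}).

In this paper we show that Stein fillings cross this threshold. A fixed contact $3$-manifold can have fillings of limit slope $1$, which means $\sigma/e\to-7/11$ (Theorem~\ref{main}). In fact all limit slopes in $[1,2]$ occur for the canonical contact structure on the circle bundle of Euler number $-1$ over any surface of large genus (Corollary~\ref{bundle}). Capping off gives closed symplectic $4$-manifolds with $c_1^2=\chi+O(1)$, each containing a surface of fixed genus and square $1$ with Stein complement (Corollary~\ref{closed}).

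We also show that $7e+11\sigma$ is bounded below on the Stein fillings of every contact $3$-manifold, so that $1$ is the least limit slope (Corollary~\ref{lower}). This one statement is conditional. It assumes the conjecture of Mari\~no, Moore and Peradze \cite{mmp}, which Feehan and Leness \cite{fl} proved subject to a gluing hypothesis. The constructions do not depend on it.

Our method builds on an idea from \cite{bv1}, \cite{bv2} and \cite{dkp}. One finds a positive word whose product is a multitwist with total exponent zero, and cancels its positive twists against its negative twists by a diffeomorphism of the fiber. This requires the two sets of curves to have the same topological type. The word that gives slope $1$ has one separating and one nonseparating curve, so no diffeomorphism will do. We carry out the cancellation in the contact $3$-manifold, where both curves become Legendrian knots and the difference in type disappears. The closed manifolds with $c_1^2=\chi-3$ of Fintushel and Stern \cite{fs} suggested the choice of word; see Section~4.

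\section{Preliminaries}

\subsection{Mapping Class Groups}

Let $\S_g^1$ be the compact oriented surface of genus $g\ge1$ with one boundary component, and let $d$ be a curve parallel to the boundary. We write $t_c$ for the right-handed Dehn twist about $c$, and compose from right to left. The mapping class group of $\S_g^1$ is generated by twists about nonseparating curves, and $t_d$ is central. If $\S_g^1$ is a regular neighborhood of a chain of $2g$ curves with twists $t_1,\dots,t_{2g}$, then
\begin{equation}\label{chain}
t_d=(t_1t_2\cdots t_{2g})^{4g+2}.
\end{equation}

\begin{Def}
A \emph{positive word} is a possibly empty product of right-handed twists about nonseparating curves. We write $\phi\ge\psi$ if $\phi=P\psi$ for some positive word $P$.
\end{Def}

Conjugates of positive words are positive. Hence $\ge$ is transitive and is preserved by multiplication on either side. In particular, a positive word is $\ge$ any word obtained from it by deleting letters.

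\subsection{Lefschetz Fibrations}

A positive word of length $N$ on $\S_g^1$ determines a Lefschetz fibration $V\to D^2$ with $e(V)=1-2g+N$. Hurwitz moves on the word do not change $V$. Capping the fibers with disks adds one class to $H_2(V)$. This is the class of the closed fiber, which pairs trivially with everything, so the signature is unchanged.

If we concatenate two words, the two fibrations with closed fibers are glued along $\S_g\times I$. By Wall's formula \cite{w}, the signature of the union differs from the sum of the signatures by the signature of a form on a space of dimension at most $2g$. Thus
\begin{equation}\label{wall}
|\sigma(P_1P_2)-\sigma(P_1)-\sigma(P_2)|\le 2g,
\end{equation}
where $\sigma(P)$ is the signature of the fibration determined by the word $P$.

\subsection{Open Books and Contact Surgery}

Contact $3$-manifolds are closed and connected. We write $M(S,\phi)$ for the contact manifold supported by the open book with page $S$ and monodromy $\phi$. We use the following standard facts; see \cite{gi}, \cite{et} and \cite{os}.

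\begin{itemize}
\item[(A)] A nonseparating curve $c$ on a page can be made Legendrian, with contact framing equal to the page framing. If a Legendrian knot lies on a page as the curve $c$, then Legendrian surgery on $n$ push-offs of it composes the monodromy with $t_c^n$. Contact $(+1)$-surgery on them composes it with $t_c^{-n}$. In both cases the supporting open book is unchanged away from the surgery region.

\item[(B)] The fibration determined by a positive word $P$ is a Stein filling of $M(S,P)$. There is a Stein cobordism from $M(S,\phi)$ to $M(S,P\phi)$ with one $2$-handle for each letter of $P$. Enlarging the page by $1$-handles, and extending $\phi$ by the identity, corresponds to attaching Stein $1$-handles. A Stein filling together with such a cobordism is again a Stein filling.

\item[(C)] Every Legendrian link lies on a page of a supporting open book with connected binding, in such a way that its components are nonseparating.
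\end{itemize}

Two pages of an open book form a Heegaard surface $\S$, which bounds handlebodies $H_1$ and $H_2$.

\begin{Thm}[\cite{to}, \cite{gi}]\label{torisu}
For the contact structure supported by the open book, $\S$ can be taken convex with dividing set the binding, and then $H_1$ and $H_2$ are tight. These properties determine the contact structure up to isotopy.
\end{Thm}

We need two more facts about a closed convex surface with dividing set $\Gamma$. Let $c$ be a simple closed curve disjoint from $\Gamma$. It is \emph{nonisolating} if the closure of each component of the complement of $\Gamma\cup c$ meets $\Gamma$.

\begin{Thm}[{\cite[Theorem 3.7 and \S5.3]{ho}}, see also \cite{hkm}]\label{honda}
Let $c$ be nonisolating. Each of the following can be achieved by an isotopy of the surface inside an invariant neighborhood.
\begin{itemize}
\item[(1)] {\rm(Legendrian realization)} The curve $c$ becomes Legendrian, with contact framing equal to the surface framing.
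\item[(2)] {\rm(Folding)} The surface is again convex, and its dividing set is $\Gamma$ together with two parallel copies of $c$.
\end{itemize}
\end{Thm}

\subsection{Seiberg--Witten Invariants}

This subsection is needed only for Corollary~\ref{lower} and Remark~\ref{pencils}. Let $(X,\omega)$ be a closed simply connected symplectic $4$-manifold with $b^+>1$ and canonical class $K$. Taubes \cite{ta} proved that $X$ has simple type and that $SW(K)=\pm1$. He also proved that every basic class $\kappa$ satisfies $|\kappa\cdot\omega|\le K\cdot\omega$, with equality only for $\kappa=\pm K$. For an integral lift $w$ of $w_2(X)$, put
$$\mathbf{SW}_X(u)=\sum_\kappa(-1)^{(w^2+\kappa\cdot w)/2}\,SW(\kappa)\exp(\kappa\cdot u),\qquad u\in H_2(X;\mathbb R).$$
We use the following special case of the conjecture of \cite{mmp}.

\begin{Conj}
For such $X$, the function $\mathbf{SW}_X$ vanishes at $u=0$ to order at least $\chi(X)-c_1^2(X)-3$.
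\end{Conj}

\section{Main Theorems}

The boundary curve $d$ separates the page, so (A) does not apply to it. Our first step is to show that twisting about $d$ is nevertheless a Legendrian surgery, on a knot that does not depend on the power of the twist.

\begin{Def}
Let $L\cup L'$ be a Legendrian link in a contact $3$-manifold $M$. For $n\geq1$, let $M_n(L,L')$ be the result of Legendrian surgery on $n$ push-offs of $L$ and contact $(+1)$-surgery on $n$ push-offs of $L'$.
\end{Def}

\begin{Thm}\label{twist}
Let $S=\S_g^1$ and let $a\subset S$ be a nonseparating curve. There is a Legendrian link $L\cup L'$ in $M=M(S,\mathrm{id})$ such that, for all $n\ge1$,
$$M_n(L,L')\cong M(S,t_d^{\,n}t_a^{-n}).$$
\end{Thm}

\begin{proof}
Write $M=H_1\cup_\S H_2$ as in Theorem~\ref{torisu}. Let $L'$ be a Legendrian realization of $a$ on a page in the interior of $H_2$.

To find $L$, push $\S$ into the interior of $H_1$ along a contact vector field. We obtain a convex surface which is the union of two copies of $S$ along its dividing set $\Gamma$. Regard $a$ and $d$ as disjoint curves in one of the copies. The curve $a$ is nonisolating, so we can fold along it. The new dividing set is $\Gamma'=\Gamma\cup a'\cup a''$, where $a'$ and $a''$ are parallel to $a$.

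The components of the complement of $\Gamma'\cup d$ are the other copy of $S$, the annulus between $\Gamma$ and $d$, the annulus between $a'$ and $a''$, and a connected surface bounded by $d\cup a'\cup a''$. Each of them borders $\Gamma'$. So $d$ is now nonisolating, and we let $L$ be its Legendrian realization. As a framed knot, $L$ is smoothly isotopic in $H_1$ to the curve $d$ on a page, with the page framing.

It follows that $n$ push-offs of $L$ are smoothly isotopic in $H_1$ to copies of $d$ on $n$ distinct pages. Hence the smooth manifold $M_n(L,L')$ carries the open book $(S,t_d^{\,n}t_a^{-n})$, with the same binding and the same Heegaard surface $\S$ as before. The surgeries are disjoint from $\S$, so $\S$ is still convex with dividing set the binding. Let $H_1'$ and $H_2'$ be the surgered handlebodies. By Theorem~\ref{torisu} it remains to show that they are tight.

Perform only the surgeries in $H_1$. These are Legendrian surgeries on the Stein fillable manifold $M$, so the result is Stein fillable and therefore tight. It contains $H_1'$.

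Now perform only the surgeries in $H_2$. By (A) the result is supported by the open book $(S,t_a^{-n})$, and $H_2'$ is one of the two handlebodies of this open book. So $H_2'$ is tight as well.
\end{proof}

Next we cancel the two families of surgeries. The cost does not depend on $n$.

\begin{Thm}\label{cancel}
Let $L\cup L'$ be any two-component Legendrian link in a contact $3$-manifold $M$. There is a contact $3$-manifold $Y$ such that, for every $n\ge1$, there is a Stein cobordism from $M_n(L,L')$ to $Y$ consisting of four $2$-handles.
\end{Thm}

\begin{proof}
By (C) we can write $M=M(S',\psi)$, where $L$ and $L'$ are disjoint nonseparating curves $x$ and $y$ on the page $S'$. By (A),
$$M_n(L,L')=M(S',t_y^{-n}t_x^n\psi).$$
Choose a simple closed curve $z\subset S'$ that meets each of $x$ and $y$ exactly once. Such a curve exists: either $S'-(x\cup y)$ is connected, or it has two components and each of them borders both $x$ and $y$. Put
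$$Q=t_zt_yt_xt_z .$$
Since $t_xt_z(x)=z$ and $t_zt_y(z)=y$, we have $Q(x)=y$. Hence $Qt_x^n=t_y^nQ$, and
$$(t_y^{-n}Qt_y^n)\cdot(t_y^{-n}t_x^n\psi)=t_y^{-n}Qt_x^n\psi=Q\psi .$$
The first factor on the left is a positive word of length four. By (B) it gives a Stein cobordism from $M_n(L,L')$ to $Y=M(S',Q\psi)$.
\end{proof}

\begin{Thm}\label{main}
Let $X\to S^2$ be a Lefschetz fibration of genus $g\geq 1$ with $N$ singular fibers, all irreducible, and with a section of square $-1$. Then there is a contact $3$-manifold $Y$ with Stein fillings $W_n$, $n\ge1$, such that
$$e(W_n)=(N-1)n+5-2g,\qquad |\sigma(W_n)-(\sigma(X)+1)n|\le 2g+5 .$$
In particular, for the rational elliptic surface $X=E(1)$ we obtain
$$e(W_n)=11n+3,\qquad |\sigma(W_n)+7n|\le7,$$
and these fillings have limit slope $1$.
\end{Thm}

\begin{proof}
The section lifts the monodromy of $X$ to a positive word of length $N$ on $S=\S_g^1$ with product $t_d$. Write this word as $t_aU$, where $U$ has length $N-1$. As a mapping class $U=t_dt_a^{-1}$, so $U$ commutes with $t_a$ and $U^n=t_d^{\,n}t_a^{-n}$.

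Let $V_n$ be the Lefschetz fibration over $D^2$ determined by the word $U^n$. It is a Stein filling of $M(S,t_d^{\,n}t_a^{-n})$, and $e(V_n)=1-2g+(N-1)n$. By Theorems~\ref{twist} and~\ref{cancel}, there is a contact manifold $Y$, independent of $n$, such that four more $2$-handles turn $V_n$ into a Stein filling $W_n$ of $Y$. This gives the value of $e(W_n)$, and also $|\sigma(W_n)-\sigma(V_n)|\le4$.

We now compute $\sigma(V_n)$. Moving a letter $t_a$ across the block $U$ by Hurwitz moves replaces it by $U^{-1}t_aU=t_a$ and leaves the letters of $U$ alone. So the word $t_a^nU^n$ is Hurwitz equivalent to $(t_aU)^n$. With closed fibers, the latter describes the fiber sum of $n$ copies of $X$ with a neighborhood of a regular fiber removed. By Novikov additivity,
$$\sigma(t_a^nU^n)=n\,\sigma(X).$$
The second homology of the fibration determined by $t_a^n$ is spanned by a chain of $n-1$ spheres of square $-2$. Hence $\sigma(t_a^n)=-(n-1)$, and (\ref{wall}) gives
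$$|\sigma(V_n)-n\,\sigma(X)-(n-1)|\le2g .$$
The estimate for $\sigma(W_n)$ follows.

For $E(1)$ we have $g=1$, $N=12$ and $\sigma=-8$. Then $c_1^2(W_n)=n+O(1)$ and $\chi(W_n)=n+O(1)$.
\end{proof}

\section{Applications}

Let $Y_h=M(\S_h^1,t_d)$. This is the circle bundle of Euler number $-1$ over the surface of genus $h$, with its canonical (Boothby--Wang) contact structure. It is the concave boundary of a symplectic disk bundle $D_h$, whose zero section $F$ is a symplectic surface of genus $h$ and square $1$ (see \cite{ga}).

We first move fillings of an arbitrary contact manifold to $Y_h$. Cobordisms of this kind were constructed by Conway and Etnyre \cite{ce}. We give a direct argument, because we need a few extra properties.

\begin{Prop}\label{cap}
Let $Y$ be a contact $3$-manifold. For every sufficiently large $h$ there is a Stein cobordism $Z$ from $Y$ to $Y_h$ such that $b^+(Z)\ge2$, and such that $W\cup Z$ is simply connected for every Stein filling $W$ of $Y$.
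\end{Prop}

\begin{proof}
Write $Y=M(\S_g^1,\psi)$ with $g\ge1$. On $\S_g^1$ we have $t_d\ge t_c$ for every nonseparating $c$, by (\ref{chain}) and conjugation. We also have $1\ge t_c^{-1}$. Writing $\psi$ as a word in such twists, we find an integer $r\ge1$ with
$$(t_1\cdots t_{2g})^{r(4g+2)}\ge\psi .$$
Let $h\ge g$ satisfy $4h+2\ge r(4g+2)+13$. Extend the chain of $\S_g^1$ to a chain of $2h$ curves with neighborhood $\S_h^1$. Deleting letters in (\ref{chain}) shows that the boundary twist of $\S_h^1$ satisfies
$$t_d\ \ge\ (t_1\cdots t_{2h})(t_1t_2)^{12}(t_1\cdots t_{2g})^{r(4g+2)}\ \ge\ (t_1\cdots t_{2h})(t_1t_2)^{12}\,\psi .$$
Thus $t_d=P\,(t_1\cdots t_{2h})(t_1t_2)^{12}\psi$ for some positive word $P$. Let $Z$ consist of the $1$-handles that enlarge the page to $\S_h^1$, followed by the $2$-handles for the word $P\,(t_1\cdots t_{2h})(t_1t_2)^{12}$.

The cobordism $Z$ contains the fibration with fiber $\S_1^1$ and word $(t_1t_2)^{12}$. This is the complement of a fiber and a section in the $K3$ surface, and it has $b^+=2$.

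The Stein domain $W\cup Z$ has handles of index at most $2$. So its fundamental group is a quotient of $\pi_1(Y_h)$, which in turn is a quotient of the fundamental group of a page. The $2h$ curves of the chain normally generate this last group, and $Z$ has a $2$-handle attached along each of them.
\end{proof}

\begin{Cor}\label{bundle}
Let $1\le s_0<6$. For every sufficiently large $h$, each $s\in[1,s_0]$ is the limit slope of a sequence of simply connected Stein fillings of $Y_h$. For $s=1$ the fillings can be chosen with $e=11n+O(1)$ and $\sigma=-7n+O(1)$, $n\ge1$.
\end{Cor}

\begin{proof}
Blow up the base points of a generic pencil of plane curves of degree $k\ge3$. The resulting fibration has $N=3(k-1)^2$ singular fibers, all irreducible. It has signature $1-k^2$ and a section of square $-1$. Theorem~\ref{main} gives fillings $W_m^{(k)}$ of a contact manifold $Y^{(k)}$ with
$$\chi=\tfrac12(k-1)(k-2)\,m+O(1),\qquad c_1^2=(3k^2-12k+10)\,m+O(1).$$
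Their limit slope is $1$ for $k=3$, and it tends to $6$ as $k\to\infty$. Fix $k$ for which it exceeds $s_0$.

The boundary connected sums $W_n^{(3)}\natural\,W_m^{(k)}$ are Stein fillings of $Y^{(3)}\#\,Y^{(k)}$. Attach to each of them the cobordism that Proposition~\ref{cap} provides for this contact manifold. This changes $e$ and $\sigma$ by constants, and yields simply connected fillings of $Y_h$. Suitable limits of $m/n$ give every $s\in[1,s_0]$. For the last assertion take $m=1$.
\end{proof}

Let $W$ be a simply connected Stein filling of $Y_h$. Then $X=W\cup D_h$ is a closed simply connected symplectic $4$-manifold. Its symplectic form $\omega$ is exact on $W$, so $[\omega]$ is a positive multiple of the Poincar\'e dual of $F$. We rescale so that $[\omega]=PD[F]$. By adjunction,
\begin{equation}\label{degree}
[\omega]^2=1,\qquad K\cdot[\omega]=2h-3 .
\end{equation}
Applying this to the fillings of slope $1$ gives the next result.

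\begin{Cor}\label{closed}
For every sufficiently large $h$ there are closed simply connected symplectic $4$-manifolds $(X_n,\omega_n)$, $n\geq 1$, with
$$\chi(X_n)=n+O(1),\qquad c_1^2(X_n)=n+O(1),$$
such that $[\omega_n]$ is dual to a symplectic surface of genus $h$ and square $1$ with Stein complement. \qed
\end{Cor}

We turn to the lower bound. The last step of the proof is the way \cite{mmp} bounds the number of basic classes from below.

\begin{Cor}\label{lower}
Assume Conjecture MMP. For every contact $3$-manifold $Y$ there is a constant $C$ such that all Stein fillings $W$ of $Y$ satisfy
$$7e(W)+11\sigma(W)\ge -C .$$
Consequently $1$ is the least limit slope of Stein fillings of a fixed contact $3$-manifold.
\end{Cor}

\begin{proof}
Fix $h\ge2$ and $Z$ as in Proposition~\ref{cap}, and let $X=W\cup Z\cup D_h$. Then $X$ is simply connected, $b^+(X)>1$, and (\ref{degree}) holds.

Basic classes are characteristic and $F^2=1$. So by Taubes' theorem each number $\kappa\cdot F$ is an odd integer of absolute value at most $2h-3$. The value $2h-3$ is attained only by $\kappa=K$. Hence $t\mapsto\mathbf{SW}_X(t[F])$ is a nonzero linear combination of at most $2h-2$ distinct exponentials. By the Vandermonde determinant, it vanishes at $t=0$ to order at most $2h-3$. The conjecture now gives $\chi(X)-c_1^2(X)\le2h$, that is,
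$$7e(X)+11\sigma(X)=4\bigl(c_1^2(X)-\chi(X)\bigr)\ge-8h .$$
The numbers $e(X)-e(W)$ and $\sigma(X)-\sigma(W)$ do not depend on $W$, so the inequality follows. It shows that every limit slope is at least $1$, and Theorem~\ref{main} shows that $1$ is attained.
\end{proof}

\begin{Rem}\label{pencils}
Corollary~\ref{closed} bears on fibrations over $S^2$. The slope of a relatively minimal fibration $X'\to S^2$ of genus $g\geq 2$ is
$$\frac{c_1^2(X')+8(g-1)}{\chi(X')+g-1}.$$
Suppose that $X'$ comes from a symplectic Lefschetz pencil on $X_n$. Then $X'$ and $X_n$ have the same minimal model. By (\ref{degree}) and Taubes' theorem, $X_n$ is obtained from that model by at most $2h-3$ blow-ups. Hence $c_1^2(X')\le n+O(1)$ and $\chi(X')=n+O(1)$. If the slope of $X'$ is at least $2$, then $g\ge n/6-O(1)$.

So one of two things happens. Either some Lefschetz fibration over $S^2$ has slope less than $2$, or the least genus of a pencil on $(X_n,\omega_n)$ grows at least linearly in $n$, although $[\omega_n]^2$ and $K\cdot[\omega_n]$ are constant.
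\end{Rem}

\section{Examples}

\subsection{Genus One}

Let $a$ and $b$ be curves on $\S_1^1$ that meet once. The monodromy of $E(1)$ is $(t_at_b)^6=t_d$, so the word in Theorem~\ref{main} is
$$U=t_b(t_at_b)^5=t_dt_a^{-1}.$$
The letters $t_a^n$ in $t_a^nU^n$ form a fiber of type $I_n$ in the elliptic surface $E(n)$. Thus $V_n$ is what remains of $E(n)$ after removing a regular fiber, a fiber of type $I_n$, and a section.

Fintushel and Stern \cite{fs} rationally blew down a section of $E(n)$ together with a chain of spheres in a singular fiber. They obtained closed manifolds with $c_1^2=\chi-3$. Theorem~\ref{main} shows that this part of $E(n)$ embeds, for every $n$, in a Stein filling of one fixed contact manifold, and that four $2$-handles are enough to complete it.

\subsection{The Two-Holed Torus}

For comparison, let $c_1,c_2,c_3$ be a chain whose neighborhood has boundary $d_1\cup d_2$. The relation $(t_{c_1}t_{c_2}t_{c_3})^4=t_{d_1}t_{d_2}$ shows that
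$$t_{d_1}t_{d_2}t_{c_1}^{-1}t_{c_3}^{-1}$$
is a positive word of length $10$. This is the word used in \cite{bv1}. Each copy of it adds $10$ to $e$ and $-6$ to $\sigma$, up to a bounded total error, which gives limit slope $2$.

In a larger surface all four curves can be made nonseparating, so the twists can be cancelled on the page. For the word $U$ this is impossible, since $d$ separates every surface that contains $\S_1^1$ and $a$ separates none. Theorem~\ref{twist} removes this obstacle.

\section{Final Remark}

Several questions remain open here. The lower bound in Corollary~\ref{lower} is conditional, and without Conjecture MMP we know only that the least limit slope lies in $[0,1]$. Our argument changes the open book, so it does not produce positive factorizations of a fixed mapping class, and it does not decide whether a fibration over $S^2$ can have slope less than $2$. Finally, we have treated only the lower boundary of the geography. We prove nothing about the symplectic Bogomolov--Miyaoka--Yau inequality raised in \cite{oz}.

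\end{document}
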